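\documentclass[reqno,12pt,letterpaper,oneside]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\bP}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\bq}{\mathbf q}
\newcommand{\eps}{\varepsilon}
\newcommand*{\ddd}{\mathop{}\!\mathrm{d}}

\title[Trajectories of Quantum Maps]{A Short Proof of the Classical Limit for Trajectories of Quantum Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Borns-Weil and Oltman states that the outcomes of repeated indirect measurements of a quantum map on the torus converge in total variation to a classical process, with a polynomial rate up to the Ehrenfest time. We give a short, self-contained proof. Integrating against a test function before making any estimate reduces the problem to one measurement and one unit of time, where Fourier series and Taylor's formula suffice.

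The proof covers both metaplectic and Hamiltonian evolution. It also improves the error from $N^{-\min(1-2\delta,\theta)}$ to $N^{-\min(1-\delta,\theta)}$.
\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

A quantum particle that is observed at regular intervals leaves a random sequence of outcomes, its \emph{quantum trajectory}. When Planck's constant is small, this sequence should look like noisy observations of a classical orbit. Borns-Weil and Oltman \cite{BO} made this precise on the quantized torus, for a number of measurements that grows logarithmically in the inverse of Planck's constant.

This paper proves their theorem by induction on the number of measurements. The induction works because a measurement is an average, both classically and quantum mechanically. On the quantum side, averaging does not enlarge the errors already made, so the errors of successive steps simply add. On the classical side, averaging does not enlarge derivatives of top order, so they grow no faster than the Lyapunov exponent allows.

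\subsection{Model}\label{ss:model}

The model is that of \cite{BO}. Let $H_N$ be the Hilbert space of the quantized torus $\T^{2d}=\R^{2d}/\Z^{2d}$, with Planck constant $h=(2\pi N)^{-1}$, and let $\Op_N$ be the Weyl quantization (see \S\ref{ss:torus}). The initial state is a density operator $\rho=\rho_N$ on $H_N$ with defect measure $\mu$ (see \S\ref{ss:defect}).

Outcomes lie in a compact metric space $\Omega$ with a finite Borel measure $\nu$. Fix functions $f_q\in C^\infty(\T^{2d})$, measurable in $q\in\Omega$, with every derivative bounded uniformly in $q$. The Kraus operators $A_q:=\Op_N(f_q)$ are assumed to satisfy
\begin{equation}\label{eq:kraus}
\int_\Omega A_q^*A_q\ddd\nu(q)=I.
\end{equation}
Between measurements the state evolves by a unitary operator $U$, associated with a classical map $\phi$ in one of two ways.
\begin{enumerate}
\item \emph{Metaplectic case.} Here $\phi=M\in\mathrm{Sp}(2d,\Z)$, $N$ is even, and $U$ is the metaplectic operator of $M$. Its defining property is $U^*\Op_N(a)U=\Op_N(a\circ M)$.
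\item \emph{Hamiltonian case.} Here $p\in C^\infty(\T^{2d};\R)$ and $U=e^{-2\pi iN\Op_N(p)}$. The map is $\phi=\phi_1$, where $\phi_t$ is the flow of $H_p:=\partial_\xi p\cdot\partial_x-\partial_xp\cdot\partial_\xi$.
\end{enumerate}
For $\bq=(q_0,\dots,q_{m-1})\in\Omega^m$, put
\[
K_{\bq}:=UA_{q_{m-1}}\cdots UA_{q_0},\qquad
w_{\bq}(\zeta):=\prod_{t=0}^{m-1}|f_{q_t}(\phi^t(\zeta))|^2 .
\]
The quantum and classical laws of the trajectory $(q_0,\dots,q_n)$ are
\begin{equation}\label{eq:laws}
\bP^{(n)}_{N,\rho}:=\tr(\rho K_{\bq}^*K_{\bq})\ddd\nu^{n+1}(\bq),\qquad
P^{(n)}_\mu:=\Big(\int_{\T^{2d}}w_{\bq}\ddd\mu\Big)\ddd\nu^{n+1}(\bq).
\end{equation}

\begin{thm*}[Main result]
For each fixed $n$, $\bP^{(n)}_{N,\rho}\to P^{(n)}_\mu$ in total variation as $N\to\infty$. If $\mu$ is a $(\delta,\theta)$-defect measure, then the distance is $O(N^{-\min(1-\delta,\theta)})$, uniformly for $n$ up to the Ehrenfest time.
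\end{thm*}

The precise statement is Theorem \ref{t:main} in \S\ref{s:main}.

\subsection{Previous Work}

Benoist, Fraas, and Fr\"ohlich \cite{BFF} obtained the classical limit on $\R^d$ for a fixed number of measurements. The quantitative theorem on the torus is due to Borns-Weil and Oltman \cite[\S 3]{BO}, and theirs is the only earlier proof we know of. They compare the densities in \eqref{eq:laws} at each $\bq$. All Kraus operators are moved to time zero, which in the Hamiltonian case takes the long-time Egorov theorem of Bouzouina and Robert \cite{BR}. The resulting $2n+2$ operators are then multiplied in the $S_\delta$ calculus. Their symbols are controlled by a path expansion for products of triangular matrices of tensors \cite[Appendix C]{BO}. None of these three ingredients is used here. Beyond calculus and Fourier series, we need only the spectral theorem for commuting unitaries.

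The individual devices below have precedents. Summing local errors along a contractive evolution is the discrete Duhamel principle. Its continuous form is used for Lindblad evolution in \cite{HRR,GHZ}, and noisy maps on the torus are treated up to logarithmic times in \cite{FNW}. Those papers concern the evolution of a state or an observable, whereas we apply the principle to arbitrary functions of the whole trajectory. Deriving product and commutator estimates from the Weyl relations is standard; see for instance \cite{BGP,BFF}.

Proposition \ref{p:norm} is a weak form of the Calder\'on--Vaillancourt theorem \cite{CV}. Its proof combines the doubling device behind the joint measurement of position and momentum \cite{AK} with a comparison of Weyl and anti-Wick quantization like that in \cite{AJN}. Proposition \ref{p:classical} is a version, with measurements, of known bounds for derivatives of a flow \cite[Appendix C]{DG}. Its proof uses an adapted norm, as in Mather \cite{Ma}, and an inequality of Lasota--Yorke type \cite{LY}.

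\section{Background}\label{s:background}

We write $\|\cdot\|$ for the operator norm and $\|a\|_{C^j}:=\max_{|\alpha|\le j}\|\partial^\alpha a\|_{L^\infty}$. An operator is $O(s)$ if its norm is at most $Cs$.

\subsection{The Quantized Torus}\label{ss:torus}

The space $H_N$ has the orthonormal basis
\[
Q_r:=N^{-d/2}\sum_{l\in\Z^d}\delta_{x=l+r/N},\qquad r\in(\Z/N\Z)^d.
\]
For $k=(k_1,k_2)\in\Z^d\times\Z^d$, the Weyl quantization of $e_k(\zeta):=e^{2\pi ik\cdot\zeta}$, $\zeta=(x,\xi)$, is
\begin{equation}\label{eq:W}
W_ku(x):=e^{2\pi ik_1\cdot(x+\frac{k_2}{2N})}\,u\big(x+\tfrac{k_2}{N}\big).
\end{equation}
It acts unitarily on $H_N$, by $W_kQ_r=e^{\pi ik_1\cdot(2r-k_2)/N}Q_{r-k_2}$. In particular, $\tr W_k=0$ unless $k\in N\Z^{2d}$. For a smooth function $a=\sum_k\hat a(k)e_k$,
\[
\Op_N(a)=\sum_k\hat a(k)W_k .
\]
Thus $\|\Op_N(a)\|\le\sum_k|\hat a(k)|$, and $\Op_N(a)^*=\Op_N(\bar a)$ because $W_k^*=W_{-k}$.

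Put $y_k:=\frac1{2N}(k_2,-k_1)$. Formula \eqref{eq:W} gives the Weyl relation
\begin{equation}\label{eq:weyl}
W_kW_l=e_l(y_k)W_{k+l}.
\end{equation}
Since $e_k(y_l)=e_l(-y_k)$, summing against $\hat a(l)$ yields the exact identities
\begin{equation}\label{eq:shift}
W_k\Op_N(a)=\Op_N\big(e_k\,a(\cdot+y_k)\big),\qquad
\Op_N(a)W_k=\Op_N\big(e_k\,a(\cdot-y_k)\big).
\end{equation}

\begin{defi}[symbols at scale $1/R$]
Fix $\delta\in[0,\frac12)$. For $1\le R\le N^\delta$ and $s\ge0$, we write $a=O_R(s)$ if $\|a\|_{C^j}\le C_j\,sR^j$ for every $j\ge0$.
\end{defi}

In statements using this notation, the constants in the conclusion depend only on the constants in the hypothesis, on $\delta$, and on the fixed data of the model. They never depend on $N$, $R$, $s$, or $q$.

If $a=O_R(1)$, then Taylor's formula, applied to each $\partial^\alpha a$, gives, uniformly in $y\in\R^{2d}$,
\begin{equation}\label{eq:taylor}
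\begin{split}
a(\cdot+y)-a&=O_R(|y|R),\\
a(\cdot+y)-a(\cdot-y)-2y\cdot\nabla a&=O_R(|y|^3R^3).
\end{split}
\end{equation}

\begin{prop}\label{p:norm}
If $a=O_R(s)$, then $\Op_N(a)=O(s)$.
\end{prop}

This bound is classical, and Appendix \ref{a:norm} gives a short proof. By \eqref{eq:shift} we have $\Op_N(e_ka)=W_k\Op_N(a(\cdot-y_k))$, so the proposition also gives
\begin{equation}\label{eq:modulated}
a=O_R(s)\quad\Longrightarrow\quad\Op_N(e_ka)=O(s)\ \text{ uniformly in }k.
\end{equation}

We will only multiply two operators at a time, and one of them will always have a symbol with bounded derivatives.

\begin{prop}\label{p:product}
If $f=O_1(1)$ and $a=O_R(1)$, then
\begin{align}
\Op_N(f)\Op_N(a)&=\Op_N(fa)+O(R/N),\label{eq:product}\\
2\pi iN[\Op_N(f),\Op_N(a)]&=\Op_N(H_fa)+O(R/N).\label{eq:commutator}
\end{align}
The estimate \eqref{eq:product} also holds with the two factors in the opposite order.
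\end{prop}

\begin{proof}
Expand $f$ in a Fourier series, and note that $H_{e_k}a=2\pi iN\,e_k\,2y_k\cdot\nabla a$. By \eqref{eq:shift}, the errors in \eqref{eq:product} and \eqref{eq:commutator} are
\begin{gather*}
\sum_k\hat f(k)\Op_N\Big(e_k\big(a(\cdot+y_k)-a\big)\Big),\\
2\pi iN\sum_k\hat f(k)\Op_N\Big(e_k\big(a(\cdot+y_k)-a(\cdot-y_k)-2y_k\cdot\nabla a\big)\Big).
\end{gather*}
We have $|y_k|=|k|/(2N)$ and $\sum_k|k|^3|\hat f(k)|\le C$. By \eqref{eq:taylor} and \eqref{eq:modulated}, the errors are therefore $O(R/N)$ and $O(R^3/N^2)$. The latter is $O(R/N)$ because $R^2\le N$. The last assertion follows by taking adjoints.
\end{proof}

\subsection{Semiclassical Defect Measures}\label{ss:defect}

Let $\rho_N\ge0$ be operators on $H_N$ of trace $1$, let $\mu$ be a probability measure on $\T^{2d}$, and put
\[
\Delta_N(a):=\tr\big(\rho_N\Op_N(a)\big)-\int_{\T^{2d}}a\ddd\mu .
\]

\begin{defi}[defect measure]\label{d:defect}
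The family $\rho_N$ has \emph{defect measure} $\mu$ if $\Delta_N(a)\to0$ for each $a\in C^\infty(\T^{2d})$. Given $\delta\in[0,\frac12)$ and $\theta>0$, we call $\mu$ a \emph{$(\delta,\theta)$-defect measure} if
\[
\|a\|_{C^j}\le C_jN^{\delta j}\ \text{ for all }j\quad\Longrightarrow\quad|\Delta_N(a)|\le CN^{-\theta},
\]
with $C$ depending on $a$ only through the constants $C_j$.
\end{defi}

These are the definitions of \cite[\S\S 2.3--2.4]{BO}.

\subsection{Measurement Procedure}

The classical counterpart of \eqref{eq:kraus} is
\begin{equation}\label{eq:normalization}
\int_\Omega|f_q(\zeta)|^2\ddd\nu(q)=1\qquad\text{for all }\zeta\in\T^{2d}.
\end{equation}
To deduce it, let $F:=\int|f_q|^2\ddd\nu(q)-1$, a smooth function independent of $N$. By \eqref{eq:kraus} and \eqref{eq:product} with $R=1$, we have $\Op_N(F)=O(1/N)$. Since $\dim H_N=N^d$ and $\tr W_l=0$ for $l\notin N\Z^{2d}$,
\[
\hat F(k)=\lim_{N\to\infty}N^{-d}\tr\big(W_{-k}\Op_N(F)\big)=0\qquad\text{for every }k.
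\]

\subsection{Evolution Procedure}\label{ss:evolution}

The next estimate compares one quantum step with one classical step.

\begin{prop}\label{p:step}
If $a=O_R(1)$, then
\[
A_q^*U^*\Op_N(a)UA_q=\Op_N\big(|f_q|^2\,(a\circ\phi)\big)+O(R/N).
\]
\end{prop}

\begin{proof}
We first show that $U^*\Op_N(a)U=\Op_N(a\circ\phi)+O(R/N)$. In the metaplectic case this holds with no error. In the Hamiltonian case, put $U_t:=e^{-2\pi iNt\Op_N(p)}$ and $a_t:=a\circ\phi_{1-t}$. Then $\partial_ta_t=-H_pa_t$, and by the chain rule $a_t=O_R(1)$ uniformly for $t\in[0,1]$. So \eqref{eq:commutator} gives
\[
\frac{d}{dt}\,U_t^*\Op_N(a_t)U_t=U_t^*\Big(2\pi iN[\Op_N(p),\Op_N(a_t)]-\Op_N(H_pa_t)\Big)U_t=O(R/N),
\]
and we integrate over $[0,1]$.

Now $A_q=O(1)$, and both $a\circ\phi$ and $\bar f_q\,(a\circ\phi)$ are $O_R(1)$. Two applications of \eqref{eq:product}, one on each side, finish the proof.
\end{proof}

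To iterate this estimate, we test the trajectory against bounded functions. Let $\cG_m$ be the set of measurable functions $g:\Omega^m\to[-1,1]$. For $g\in\cG_m$, define a self-adjoint operator and a real smooth function by
\[
B_g:=\int_{\Omega^m}g(\bq)K_{\bq}^*K_{\bq}\ddd\nu^m(\bq),\qquad
b_g:=\int_{\Omega^m}g(\bq)\,w_{\bq}\ddd\nu^m(\bq).
\]
An element $g$ of $\cG_0$ is a constant, and then $B_g=gI$ and $b_g=g$. If $g\in\cG_{m+1}$, then $g_q:=g(q,\cdot)$ belongs to $\cG_m$. Separating the first outcome and applying Fubini's theorem gives
\begin{equation}\label{eq:recursion}
B_g=\int_\Omega A_q^*U^*B_{g_q}UA_q\ddd\nu(q),\qquad
b_g=\int_\Omega|f_q|^2\,(b_{g_q}\circ\phi)\ddd\nu(q).
\end{equation}

\begin{defi}[Lyapunov exponent]
The \emph{Lyapunov exponent} of $\phi$ is
\[
\Gamma:=\lim_{t\to\infty}\frac1t\log\sup_\zeta\|D\phi^t(\zeta)\|.
\]
\end{defi}

Since $\phi$ preserves volume, $\Gamma\ge0$.

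\begin{prop}\label{p:classical}
Let $\lambda>\Gamma$. For each $j\ge0$ there is $C_j$ such that
\[
\|b_g\|_{C^j}\le C_je^{j\lambda m}\qquad\text{for all }m\ge0\text{ and }g\in\cG_m.
\]
\end{prop}

The proof is an induction on $j$, given in Appendix \ref{a:classical}.

\section{Main Result and Proof}\label{s:main}

We normalize the total variation norm by $\|\sigma\|_{TV}:=\sup_{|g|\le1}|\int g\ddd\sigma|$.

\begin{thm}\label{t:main}
In either case of the model in \S\ref{ss:model}, let $\rho=\rho_N$ be density operators with defect measure $\mu$. Then for every $n\ge0$,
\[
\big\|\bP^{(n)}_{N,\rho}-P^{(n)}_\mu\big\|_{TV}\to0\qquad\text{as }N\to\infty.
\]
If moreover $\mu$ is a $(\delta,\theta)$-defect measure and $\eps>0$, there is $C$, independent of $n$ and $N$, such that
\begin{equation}\label{eq:ehrenfest}
n\le\frac{\delta\log N}{\Gamma+\eps}
\end{equation}
implies
\begin{equation}\label{eq:rate}
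\big\|\bP^{(n)}_{N,\rho}-P^{(n)}_\mu\big\|_{TV}\le C\Big(\frac{e^{(\Gamma+\eps)n}}{N}+N^{-\theta}\Big)\le2CN^{-\min(1-\delta,\theta)}.
\end{equation}
\end{thm}

\begin{rem}
The theorem in \cite[\S 3]{BO} asserts the bound $C_1N^{-\min(1-2\delta,\theta)}$ for $n<\delta\log(N/C_0)/(\Gamma+\eps)$. This follows from \eqref{eq:rate}, with $C_0=1$ and $C_1=2C$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{t:main}]
Fix any $\delta\in[0,\frac12)$ and $\eps>0$, put $\lambda:=\Gamma+\eps$, and assume \eqref{eq:ehrenfest}, which says that $e^{\lambda n}\le N^\delta$. Define
\[
\eta_m:=\sup_{g\in\cG_m}\|B_g-\Op_N(b_g)\|,
\]
so that $\eta_0=0$. Let $0\le m\le n$ and $g\in\cG_{m+1}$. By Proposition \ref{p:classical}, $b_{g_q}=O_R(1)$ with $R=e^{\lambda m}$, uniformly in $m$, $g$, and $q$. Hence \eqref{eq:recursion} and Proposition \ref{p:step} give
\[
B_g-\Op_N(b_g)=\int_\Omega A_q^*U^*\big(B_{g_q}-\Op_N(b_{g_q})\big)UA_q\ddd\nu(q)+O(e^{\lambda m}/N).
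\]
The self-adjoint operator $B_{g_q}-\Op_N(b_{g_q})$ lies between $-\eta_mI$ and $\eta_mI$. By \eqref{eq:kraus}, so does the integral. Therefore
\[
\eta_{m+1}\le\eta_m+Ce^{\lambda m}/N,
\]
and summing the geometric series gives $\eta_{n+1}\le Ce^{\lambda n}/N$.

For $g\in\cG_{n+1}$, the definitions \eqref{eq:laws} give
\[
\int g\ddd\bP^{(n)}_{N,\rho}-\int g\ddd P^{(n)}_\mu=\tr\big(\rho\,(B_g-\Op_N(b_g))\big)+\Delta_N(b_g).
\]
Since $\rho\ge0$ and $\tr\rho=1$, it follows that
\begin{equation}\label{eq:master}
\big\|\bP^{(n)}_{N,\rho}-P^{(n)}_\mu\big\|_{TV}\le\frac{Ce^{\lambda n}}{N}+\sup_{g\in\cG_{n+1}}|\Delta_N(b_g)|.
\end{equation}

Suppose that $\mu$ is a $(\delta,\theta)$-defect measure. By Proposition \ref{p:classical}, every $g\in\cG_{n+1}$ satisfies $\|b_g\|_{C^j}\le C_je^{j\lambda}N^{\delta j}$. The supremum in \eqref{eq:master} is then $O(N^{-\theta})$ by Definition \ref{d:defect}, which proves \eqref{eq:rate}.

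For a general defect measure and fixed $n$, take $\delta=\frac14$ and $\eps=1$, so that \eqref{eq:master} holds for large $N$. The functions $b_g$, $g\in\cG_{n+1}$, are bounded in $C^{2d+1}$. Expanding them in Fourier series gives
\[
\sup_{g\in\cG_{n+1}}|\Delta_N(b_g)|\le C(n)\sum_{k\in\Z^{2d}}(1+|k|)^{-2d-1}|\Delta_N(e_k)|.
\]
Each $|\Delta_N(e_k)|$ is at most $2$ and tends to $0$. The sum therefore tends to $0$ by dominated convergence.
\end{proof}

\appendix

\section{Bounding the Norm of a Quantization}\label{a:norm}

\begin{proof}[Proof of Proposition \ref{p:norm}]
Let $G$ be convolution with the probability density $(2N)^de^{-2\pi N|\zeta|^2}$ on $\R^{2d}$. It is a contraction on $L^\infty(\T^{2d})$, and it multiplies $\hat a(k)$ by $\gamma_k:=e^{-\pi|k|^2/(2N)}$. We claim that
\begin{equation}\label{eq:antiwick}
\|\Op_N(Ga)\|\le\|a\|_{L^\infty}\qquad\text{for all }a\in C^\infty(\T^{2d}).
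\end{equation}

Define unitaries $V_k$ on $L^2(\R^d)$ by \eqref{eq:W} with $i$ replaced by $-i$. They satisfy \eqref{eq:weyl} with the conjugate phase, so $k\mapsto W_k\otimes V_k$ is a unitary representation of $\Z^{2d}$ on $H_N\otimes L^2(\R^d)$. By the spectral theorem for its $2d$ commuting generators, the operator $T:=\sum_k\hat a(k)\,W_k\otimes V_k$ has norm at most $\|a\|_{L^\infty}$. The unit vector $\psi(x):=(2N)^{d/4}e^{-\pi N|x|^2}$ satisfies
\[
\langle V_k\psi,\psi\rangle=\int_{\R^d}e^{-2\pi ik_1\cdot x}\,\psi\big(x+\tfrac{k_2}{2N}\big)\psi\big(x-\tfrac{k_2}{2N}\big)\ddd x=\gamma_k .
\]
Thus $\langle\Op_N(Ga)u,v\rangle=\langle T(u\otimes\psi),v\otimes\psi\rangle$ for $u,v\in H_N$, which proves \eqref{eq:antiwick}.

For an integer $L\ge1$, write
\[
a=G\sum_{r=0}^{L-1}(1-G)^ra+(1-G)^La .
\]
Apply \eqref{eq:antiwick} to the first term. Bound the quantization of the second by its Fourier coefficients, using $0\le1-\gamma_k\le\pi|k|^2/(2N)$. This gives
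\[
\|\Op_N(a)\|\le2^L\|a\|_{L^\infty}+\sum_k\Big(\frac{\pi|k|^2}{2N}\Big)^L|\hat a(k)|
\le2^L\|a\|_{L^\infty}+C_LN^{-L}\|a\|_{C^{2L+2d+1}}.
\]
Since $\delta<\frac12$, we can fix $L$ with $\delta(2L+2d+1)\le L$. If $a=O_R(s)$, both terms are then $O(s)$, because $R\le N^\delta$.
\end{proof}

\section{Estimating Derivatives of the Classical Averages}\label{a:classical}

\begin{proof}[Proof of Proposition \ref{p:classical}]
For $\zeta\in\T^{2d}$ and $v\in\R^{2d}$, put
\[
|v|_\zeta:=\sup_{t\in\Z_{\ge0}}e^{-\lambda t}|D\phi^t(\zeta)v|.
\]
Since $\lambda>\Gamma$, we have $|v|\le|v|_\zeta\le C|v|$. Shifting $t$ by one gives
\begin{equation}\label{eq:adapted}
|D\phi(\zeta)v|_{\phi(\zeta)}\le e^\lambda|v|_\zeta .
\end{equation}
Let $[a]_j$ be the supremum of $|D^ja(\zeta)(v_1,\dots,v_j)|$ over all $\zeta$ and all vectors with $|v_1|_\zeta,\dots,|v_j|_\zeta\le1$. Here $D^ja$ is the ordinary $j$th derivative, so no regularity of $|\cdot|_\zeta$ in $\zeta$ is needed. The seminorm $[a]_j$ is comparable to $\max_{|\alpha|=j}\|\partial^\alpha a\|_{L^\infty}$.

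We argue by induction on $j$. For $j=0$, \eqref{eq:normalization} gives $|b_g|\le1$. Let $j\ge1$, and let $v_1,\dots,v_j$ be as above. By the product and chain rules,
\begin{multline*}
D^j\big(|f_q|^2(a\circ\phi)\big)(\zeta)(v_1,\dots,v_j)\\
=|f_q(\zeta)|^2\,D^ja(\phi(\zeta))\big(D\phi(\zeta)v_1,\dots,D\phi(\zeta)v_j\big)+O(\|a\|_{C^{j-1}}).
\end{multline*}
Indeed, each remaining term is a derivative of $a$ of order less than $j$, multiplied by derivatives of $|f_q|^2$ and of the single map $\phi$. By \eqref{eq:adapted}, the first term on the right has modulus at most $|f_q(\zeta)|^2e^{j\lambda}[a]_j$.

Put $s_m:=\sup_{g\in\cG_m}[b_g]_j$, so that $s_0=0$. For $g\in\cG_{m+1}$, take $a=b_{g_q}$ above and integrate in $q$. By \eqref{eq:recursion}, \eqref{eq:normalization}, and the inductive hypothesis,
\[
s_{m+1}\le e^{j\lambda}s_m+Ce^{(j-1)\lambda m}.
\]
Dividing by $e^{j\lambda(m+1)}$ and summing gives $e^{-j\lambda m}s_m\le C\sum_{t\ge0}e^{-\lambda t}$, which is finite because $\lambda>0$. This bounds the derivatives of order $j$, and the inductive hypothesis bounds those of lower order.
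\end{proof}

\end{document}
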